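\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,hyperref}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\T{\mathcal{T}}
\def\one{\mathbf{1}}
\def\ind{\mathbb{I}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{Uniqueness and a renewal theorem\\ for the multi-type coalescent point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Popovic and Rivas encoded the genealogy of an infinitely old multi-type Galton--Watson population by a Markov chain $(\bm D_i)$ indexed by the present-day individuals, and found its transitions. We determine the law of this chain and its limiting behaviour. We give a necessary and sufficient condition for the genealogy to be unique, which holds when siblings are ordered uniformly at random, and we compute the law of $\bm D_i$ for every $i$. The chain then has a single stationary law. It converges to this law if and only if the generation sizes are not all deterministic and no generation has a common divisor greater than one for its possible sizes. For deterministic sizes and uniform ordering we decide when convergence holds along a set of density one. The results cover the subcritical, critical and supercritical cases, and use no moment beyond the first.
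\end{abstract}

\noindent\textit{Running head.} Renewal of the multi-type coalescent point process.\\
\textit{MSC Subject Classification.} Primary 60J80; secondary 60K05, 60J05, 37A25.

\tableofcontents

\section{Introduction}

When speciation and extinction depend on a heritable trait, a natural model for a clade is a multi-type branching process. What can be observed of it is the ancestral tree of the living species. The coalescent point process describes that tree by listing the living individuals in planar order and recording the time $A_i$ back to the common ancestor of the $i$-th individual and the next. For inference one would like to know whether this sequence depends on the remote past, and whether it has a limiting law.

The construction originates in \cite{P04}. Lambert and Popovic \cite{LP13} extended it to single-type Galton--Watson processes by expressing $A_i$ as a function of a Markov chain. Blancas and Palau \cite{BP24} treated one type in a varying environment, with a chain whose states are finite. Popovic and Rivas \cite{PR14} treated several types. Their main result, Theorem 2.1, gives the transitions of a chain $(\bm D_i)$ that also records the types along the lineages. It takes a population in quasi-stationary equilibrium as given, and its initial law is discussed in a remark. Outside the linear-fractional case their formulae concern the first individual only, conditionally on the type of an ancestor.

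We strengthen that theorem in three steps. Theorem~\ref{unique} constructs the population, characterises when its genealogy is unique, and gives the law of every $\bm D_i$. Theorem~\ref{equil} identifies the only stationary law. Theorem~\ref{renewal}, our main result, says exactly when $\bm D_i$ and $A_i$ converge in law. With one type this reduces to the classical renewal theorem, because the individuals $i$ with $A_i>n$ form a renewal process. With several types the gaps between these individuals depend on the types in generation $-n$, which in general do not form a Markov chain. A new obstruction also appears: deterministic generation sizes prevent convergence even when there is no periodicity. Theorem~\ref{rigid} describes what remains true in that case.

Recent work on multi-type genealogies has concentrated on uniform samples \cite{JL23,APH26}, in which the planar order plays no part. The tree seen from a typical individual is well understood \cite{GB03,BHK18}, and our stationary law is a reduced, one-sided form of it. If the genealogy is forgotten, the generations are the iterates of a random grammar or random substitution. Limiting measures for supercritical grammars are studied in \cite{Mal98,Pet02}, and Gohlke and Spindeler \cite{GS20} proved that word frequencies converge and define an ergodic measure. Theorem~\ref{equil} is the genealogical counterpart of their result. Two of our arithmetic conditions have precedents for substitutions: the condition on common divisors governs topological mixing in \cite{KSS05,MRST21}, and the group $\Gamma$ of Theorem~\ref{rigid} comes from Host's description of eigenvalues \cite{Host86}. We have not found the convergence criteria of Theorems~\ref{renewal} and~\ref{rigid} in either literature.

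\section{Multi-type Coalescent Model and General Results}

\subsection{Multi-type branching process}

Let $S=\{1,\dots,k\}$ be the set of types. A word $w$ over $S$ has length $\|w\|$ and letters $w_{[1]},w_{[2]},\dots$ The children of an individual of type $\ell$, read from left to right, form a random word $W_\ell$. Its law is arbitrary, so every rule for ordering siblings is allowed. An outcome is \emph{possible} if it has positive probability.

Under $\P_\ell$ the process starts from one individual of type $\ell$. We write $Z_n$ for the total size of generation $n$, $f^{(n)}_\ell$ for the generating function of its vector of type counts, and
\[
p_{n,\ell}=\P_\ell(Z_n>0),\qquad p^s_{n,\ell}=1-f^{(n)}_\ell(s\one)=1-\E_\ell s^{Z_n}.
\]
We assume throughout that the mean matrix $\bm M$ is finite and positive regular, say $\bm M^r>0$ for $r\ge r_0$, and that some type can have two or more children. Let $\rho$ be the Perron eigenvalue, with right and left eigenvectors $\bm u,\bm v>0$ normalised by $\bm v\cdot\one=\bm v\cdot\bm u=1$. Then
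\begin{equation}\label{PF}
\rho^{-n}\bm M^n\bm b\to(\bm v\cdot\bm b)\,\bm u\qquad\text{for every vector }\bm b .
\end{equation}
The assumptions also give
\begin{equation}\label{two}
\P_\ell(\text{generation $r$ contains two individuals of type }\ell')>0\qquad(r>2r_0,\ \ell,\ell'\in S).
\end{equation}

Call a type $\ell$ \emph{mortal} if $p_{n,\ell}<1$ for some $n$. Draw an arrow $\ell\to\ell'$ if some possible value of $W_\ell$ has a letter $\ell'$ preceded only by mortal letters. Consider the condition
\begin{quote}
(U)\quad there are $\ell_*\in S$ and $r\ge1$ such that a path of exactly $r$ arrows leads from every type to $\ell_*$.
\end{quote}
If siblings are ordered uniformly at random, which is the general convention of \cite{PR14}, the arrows are the positive entries of $\bm M$ and (U) holds. The same is true for any ordering if all types are mortal, in particular if $\rho\le1$. The condition fails for $W_1=12$, $W_2=21$.

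\subsection{Multi-type coalescent point process}

An \emph{eternal population} has generations $\dots,-2,-1,0$, each an infinite sequence of typed individuals. Given the population up to generation $-n$, the members of that generation reproduce independently, and their children, taken in order, form generation $-n+1$. We call generation $-n$ \emph{level} $n$. The \emph{standing population} is level $0$, and its members are numbered $1,2,\dots$ Together with their ancestors they form the \emph{ancestral forest}.

As in \cite{PR14}, let $\bm D_i(n)$ be the word of types of those children of the level-$n$ ancestor of $i$ that have a descendant among $i,i+1,\dots$ (an individual counts as its own descendant). The \emph{state} of $i$ is $\bm D_i=(\bm D_i(n))_{n\ge1}$. States are sequences $\bm x$ of nonempty words, with the product topology. Put
\[
\bm x|_n=(\bm x(1),\dots,\bm x(n)),\qquad \tau_n(\bm x)=\bm x(n+1)_{[1]},\qquad A(\bm x)=\min\{n:\|\bm x(n)\|\ge2\},
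\]
with $\min\emptyset=\infty$. Then $\tau_n(\bm D_i)$ is the type of the level-$n$ ancestor of $i$, and $A_i=A(\bm D_i)$ is the coalescence time of $i$ and $i+1$. A function is \emph{local} if it is bounded and depends only on $\bm x|_n$ for some $n$.

Let $\T_{n,\ell}$ be the tree under $\P_\ell(\,\cdot\mid Z_n>0)$, reduced to generation $n$ and its ancestors. Its leaves have states consisting of $n$ words, defined in the same way. Let $\eta_{n,\ell}$ be the law of the state of the first leaf. The transition rule of \cite[Theorem 2.1]{PR14}, from a state $\bm x$ with $a=A(\bm x)<\infty$, is:
\begin{equation}\label{rule}
\begin{array}{l}
\text{keep $\bm x(n)$ for $n>a$; delete the first letter of $\bm x(a)$;}\\
\text{replace $\bm x|_{a-1}$ by an independent sample from $\eta_{a-1,\ell}$, where $\ell=\bm x(a)_{[2]}$.}
\end{array}
\end{equation}

One family of weights will describe all the laws we need. For $s\in[0,1]$ and a nonempty word $w$, set
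\[
J^s_n(\ell,w)=\E\sum_{j=1}^{\|W_\ell\|}\ind\{W_\ell^{n,j}=w\}\prod_{j'<j}f^{(n-1)}_{W_{\ell[j']}}(s\one).
\]
Here $W_\ell^{n,j}$ is obtained from $W_\ell$ by deleting the letters before the $j$-th, keeping the $j$-th, and keeping each later letter $c$ independently with probability $p_{n-1,c}$. For $\bm w=(w^1,\dots,w^n)$ put
\[
J^s(\ell,\bm w)=J^s_n(\ell,w^n)\,J^s_{n-1}(w^n_{[1]},w^{n-1})\cdots J^s_1(w^2_{[1]},w^1).
\]
Finally define the matrices
\[
\bm Q^s_n(\ell,\ell')=\sum_{w:\,w_{[1]}=\ell'}J^s_n(\ell,w),\qquad
\bm K^s_n(\ell,\ell')=\bm Q^s_n(\ell,\ell')\,\frac{p^s_{n-1,\ell'}}{p^s_{n,\ell}}\quad(s<1).
\]
We have $\bm Q^1_n=\bm M$, and a telescoping sum shows that $\bm K^s_n$ is stochastic.

\begin{thm}\label{unique}
\begin{enumerate}
\item[(i)] An eternal population exists. The law of $(\bm D_i)_{i\ge1}$ is the same in all eternal populations if and only if {\rm(U)} holds.
\item[(ii)] In every eternal population $(\bm D_i)$ is a Markov chain, which follows \eqref{rule} when $A_i<\infty$. If {\rm(U)} fails, all the $A_i$ are finite almost surely. If {\rm(U)} holds and $A_i=\infty$, then $\bm D_{i+1}$ is an independent copy of $\bm D_1$.
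\item[(iii)] Assume {\rm(U)} and let $0\le s<1$. As $N\to\infty$, the rows of $\bm K^s_N\bm K^s_{N-1}\cdots\bm K^s_{n+1}$ converge geometrically fast to a common probability vector $\nu^s_n$, and
\begin{equation}\label{gf}
\sum_{i\ge1}s^{i-1}\,\P\big(\bm D_i|_n=\bm w,\ \tau_n(\bm D_i)=\ell\big)=\frac{\nu^s_n(\ell)\,J^s(\ell,\bm w)}{p^s_{n,\ell}} .
\end{equation}
In particular
\begin{equation}\label{gfA}
\sum_{i\ge1}s^{i}\,\P(A_i>n)=\sum_{\ell}\nu^s_n(\ell)\,\frac{f^{(n)}_\ell(s\one)-f^{(n)}_\ell(\bm 0)}{1-f^{(n)}_\ell(s\one)} .
\end{equation}
\end{enumerate}
\end{thm}

\emph{From now on, except in the proof of this theorem, we assume} (U). Taking $s=0$ in \eqref{gf} gives the law $\pi_0$ of $\bm D_1$. Let $\mathcal P$ be the kernel that applies \eqref{rule} if $A<\infty$ and samples from $\pi_0$ otherwise. Unless another initial law is mentioned, the chain starts from $\pi_0$.

The genealogy can also be generated with a finite amount of information at each step, as in \cite{BP24} for one type. Put $H_1=0$ and $H_i=\max(A_1,\dots,A_{i-1})$.

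\begin{cor}\label{finite}
The process $\widehat{\bm D}_i=(\bm D_i|_{H_i},\tau_{H_i}(\bm D_i))$, killed when $H_i=\infty$, is a time-homogeneous Markov chain on a countable set. Its first $i$ values determine the typed ancestral tree of $1,\dots,i$.
\end{cor}

\subsection{Equilibrium and renewal}

\begin{thm}\label{equil}
The kernel $\mathcal P$ has exactly one stationary law $\pi$, given by
\begin{equation}\label{pi}
\pi(\bm x|_n=\bm w,\ \tau_n=\ell)=\rho^{-n}v_\ell\,J^1(\ell,\bm w).
\end{equation}
From any initial law, $R^{-1}\sum_{i\le R}F(\bm D_i)\to\pi(F)$ almost surely for every local $F$. Moreover
\begin{equation}\label{piA}
\pi(A>n)=\rho^{-n}\sum_c v_c\,p_{n,c}.
\end{equation}
Among the individuals of type $\ell$, the proportion whose coalescence time with the next individual of that type exceeds $n$ converges almost surely to
\begin{equation}\label{piB}
\frac1{\rho^nv_\ell}\sum_c v_c\,\P_c(\text{generation $n$ contains type }\ell).
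\end{equation}
\end{thm}

Neither \eqref{piA} nor \eqref{piB} depends on the ordering of siblings. To pass from averages to convergence we need two arithmetic quantities:
\begin{align*}
q_n&=\gcd\{z:\ \P_\ell(Z_n=z)>0\text{ for some }\ell\},\\
d&=\gcd\{z-z':\ \P_\ell(Z_n=z)\,\P_\ell(Z_n=z')>0\text{ for some }n,\ell\}.
\end{align*}
Thus $d=0$ means that every $Z_n$ is deterministic under every $\P_\ell$. Since $Z_{n+1}$ is a sum of possible values of $Z_n$, the number $q_n$ divides $q_{n+1}$. Put $q=\sup_n q_n$.

\begin{thm}\label{renewal}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\bm D_i$ converges in law as $i\to\infty$;
\item[(b)] $A_i$ converges in law on $\mathbb N\cup\{\infty\}$;
\item[(c)] $d\ge1$ and $q=1$.
\end{enumerate}
More precisely, suppose $d\ge1$. Then $q$ divides $d$, and there is a local function $\theta$ with values in $\mathbb Z/q\mathbb Z$, uniformly distributed under $\pi$, such that from every initial state $\bm x$ and for every local $F$,
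\begin{equation}\label{cyc}
\E_{\bm x}F(\bm D_i)-\pi\big(F\mid\theta=\theta(\bm x)+1-i\big)\longrightarrow0 .
\end{equation}
In an eternal population $\theta(\bm D_i)\equiv-i$.
\end{thm}

For example, (c) holds as soon as one type can have both $j$ and $j+1$ children for some $j\ge0$. Under (c), the probability $\P(A_i>n)$ converges to the right side of \eqref{piA}. All proofs are in Section~\ref{proofs}.

\section{Special cases: Linear-fractional laws and deterministic sizes}

\subsection{Linear-fractional branching processes}

In the linear-fractional model of \cite[Section 3]{PR14}, $Z_n$ conditioned to be positive is geometric with a mean $1+m^{(n)}$ that does not depend on the initial type. Hence $p_{n,\ell}=(\bm M^n\one)_\ell/(1+m^{(n)})$, and \eqref{piA} equals $1/(1+m^{(n)})$. Likewise \eqref{gfA} equals $s/((1-s)(1+m^{(n)}))$. Both agree with the law of $A_i$ found in \cite{PR14}.

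\subsection{Deterministic generation sizes}

Suppose $d=0$, so that $Z_n=L_n(\ell):=(\bm M^n\one)_\ell$ under $\P_\ell$. By Theorem~\ref{renewal} the chain does not converge. It may still converge once a negligible set of individuals is removed. Let
\[
\Gamma=\{\omega\in\mathbb C:\ |\omega|=1,\ \omega^{L_n(\ell)}\to1\text{ for every }\ell\}.
\]

\begin{thm}\label{rigid}
Suppose that $d=0$ and that every rearrangement of a possible value of $W_\ell$ is possible, as under uniform ordering. The following are equivalent:
\begin{enumerate}
\item[(a)] the law of $\bm D_i$ converges to $\pi$ along a set of integers of density one;
\item[(b)] $A_i$ converges in law along a set of density one;
\item[(c)] the stationary chain is mixing;
\item[(d)] $\Gamma=\{1\}$.
\end{enumerate}
\end{thm}

\subsection{Comparison of two-type models}

Order siblings uniformly. The first three models below have the same mean matrix $\bm M=\left(\begin{smallmatrix}1&3\\1&0\end{smallmatrix}\right)$.

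\begin{enumerate}
\item The numbers of children of each type are independent Poisson variables. Then $d=1$ and $\bm D_i$ converges.
\item With probability $1/2$ an individual is childless, and otherwise it has twice the mean number of children of each type. Then $d=q=2$, and there are different limits along even and odd $i$.
\item Type $1$ has children $\{1,2,2,2\}$ and type $2$ has one child of type $1$. Then $d=0$. The recursion $(a,b)\mapsto(a+3b,a)$ for $L_n$ preserves $a\equiv1\pmod 3$ and $\gcd(a,b)=1$, so $q=1$. Both eigenvalues $(1\pm\sqrt{13})/2$ lie outside the unit circle, so Lemma~\ref{host} shows that each $\omega\in\Gamma$ has $\omega^{L_n(1)}=\omega^{L_n(2)}=1$ for large $n$. Hence $\Gamma=\{1\}$. The chain converges along a set of density one, but not along all integers.
\item Type $1$ has children $\{1,2\}$ and type $2$ has one child of type $1$. The sizes are Fibonacci numbers, so again $d=0$ and $q=1$. Now $e^{2\pi\mathrm i\varphi}\in\Gamma$, where $\varphi$ is the golden ratio. The coalescence times converge along no set of density one.
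\end{enumerate}

\section{Discussion of Results}

For a positive regular process with finitely many types and finite means, we have decided:

(1) when the genealogy of the standing population is unique; and

(2) whenever it is unique, whether it approaches equilibrium along the population, and with what limit.

The rearrangement hypothesis is used only in Theorem~\ref{rigid}, and it cannot be dropped there. With the fixed order $W_1=1222$, $W_2=1$, condition (U) holds and $\Gamma=\{1\}$, but $\bm D_i$ is deterministic and (a) fails. We do not have a density-one criterion for $d=0$ under an arbitrary ordering. We also give no rate in \eqref{cyc}, and we do not treat infinitely many types.

\section{Proofs}\label{proofs}

\subsection{Proof of results on the law of the chain}

The subtrees of the ancestral forest rooted at level $N$, read from left to right, are called \emph{$N$-blocks}. The \emph{type} of a block is that of its root, and its \emph{size} is its number of leaves. The last individuals of the $N$-blocks are those with $A_i>N$. The following is the usual branching property of reduced trees; compare \cite[Lemma 2.1]{G99} and the proof of \cite[Theorem 2.1]{PR14}.

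\begin{lem}\label{blocks}
(a) In an eternal population, given the ancestral forest at levels $\ge N$, the $N$-blocks are independent, and a block of type $\ell$ is distributed as $\T_{N,\ell}$.

(b) The states of the successive leaves of $\T_{N,\ell}$ form a Markov chain. It starts from $\eta_{N,\ell}$, follows \eqref{rule}, and stops when all $N$ words have length one.
\end{lem}

\noindent\emph{Proof.} For (a), condition on the whole population at levels $\ge N$ and on which members of level $N$ have descendants at level $0$. This conditions each of the independent subtrees separately.

In the same way, given the children of the root of $\T_{N,\ell}$, their subtrees are independent copies of the trees $\T_{N-1,\cdot}$. So the tree can be generated in depth-first order, the children of a vertex being drawn at the first visit to it. On reaching a leaf with state $\bm x$, the unexplored subtrees are rooted at the letters $\bm x(n)_{[j]}$, $j\ge2$. Given everything drawn so far, they are independent with laws $\T_{n-1,\bm x(n)_{[j]}}$. The next leaf is the first leaf of the subtree at $\bm x(A(\bm x))_{[2]}$, which is rule \eqref{rule}. \hfill$\Box$

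\subsubsection*{Proof of Theorem~\ref{unique}}

\emph{Existence.} Reproduction defines a Markov kernel $\mathcal K$ on the compact space $S^{\mathbb N}$. Every type has children with positive probability. So, uniformly in the parent sequence, the first $j$ children come from the first $j'$ parents with probability tending to one as $j'\to\infty$. Hence $\mathcal K$ is Feller.

Start a population at level $N$ with all individuals of type $\ell$. Along a subsequence of $N$, the law of level $n$ converges for every $n$ to a law $\mu_n$, and $\mu_{n+1}\mathcal K=\mu_n$. Kolmogorov's extension theorem gives an eternal population with these marginals.

\medskip\noindent\emph{Non-uniqueness when {\rm(U)} fails.} Let $E_N(\ell)$ be the set of endpoints of paths of $N$ arrows from $\ell$. Every type has an outgoing arrow. If from any two types there were paths of equal length with a common endpoint, we could merge paths from all $k$ types, two at a time, and obtain (U). So there are $\ell_1,\ell_2$ with $E_N(\ell_1)\cap E_N(\ell_2)=\emptyset$ for all $N$.

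The ancestral line of individual $1$ follows arrows, because the siblings to its left die out and are therefore mortal. In the construction above, individual $1$ thus has its type in $E_N(\ell)$. Take a subsequence along which $E_N(\ell_1)$ and $E_N(\ell_2)$ are constant. We obtain two eternal populations in which the laws of $\tau_0(\bm D_1)$ have disjoint supports.

\medskip\noindent\emph{Proof of (iii).} Choose $n_0\ge r_0$ with $p_{n_0,c}<1$ for all mortal $c$. For such $c$ and $n>n_0$ we have $f_c^{(n-1)}(s\one)\ge1-p_{n_0,c}$. Hence there is $\gamma_1>0$ with $\bm Q^s_n(\ell,\ell')\ge\gamma_1$ whenever $\ell\to\ell'$ and $n>n_0$. Positive regularity gives $\gamma_2>0$ with $p_{n,\ell_*}\ge\gamma_2\,p_{n-r_0,\ell}\ge\gamma_2\,p_{n+r,\ell}$. Also $(1-s)p_{n,\ell}\le p^s_{n,\ell}\le p_{n,\ell}$. For $n\ge n_0$ and every $\ell$, therefore,
\[
(\bm K^s_{n+r}\cdots\bm K^s_{n+1})(\ell,\ell_*)=(\bm Q^s_{n+r}\cdots\bm Q^s_{n+1})(\ell,\ell_*)\,\frac{p^s_{n,\ell_*}}{p^s_{n+r,\ell}}\ge(1-s)\gamma_1^r\gamma_2 .
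\]
By Doeblin's argument, the diameter of the set of rows of $\bm K^s_N\cdots\bm K^s_{n+1}$ tends to zero geometrically. The convex hull of these rows decreases with $N$, so they have a common limit $\nu^s_n$.

Mark the standing individuals independently with probability $1-s$, and let $I$ be the first marked one, so that $\P(I=i)=(1-s)s^{i-1}$. Mark generation $n$ of a $\P_\ell$-tree in the same way. Decomposing according to the first child of the root with a marked descendant gives, by induction on $n$,
\begin{equation}\label{mark}
\P_\ell(\text{there is a marked individual, and the first one has state }\bm w)=(1-s)J^s(\ell,\bm w).
\end{equation}
Given that the level-$N$ ancestor of $I$ has type $\ell_0$, its descendants form a $\P_{\ell_0}$-tree conditioned to contain a mark, an event of probability $p^s_{N,\ell_0}$. By \eqref{mark}, the conditional probability of $\{\bm D_I|_n=\bm w,\ \tau_n(\bm D_I)=\ell\}$ is
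\[
(\bm K^s_N\cdots\bm K^s_{n+1})(\ell_0,\ell)\;(1-s)J^s(\ell,\bm w)/p^s_{n,\ell}.
\]
Letting $N\to\infty$ proves \eqref{gf}. For \eqref{gfA}, note that $A_I>n$ exactly when $I$ is last in its $n$-block. Given $\tau_n(\bm D_I)=\ell$, this has probability $\E_\ell[(1-s)s^{Z_n-1};Z_n>0]/p^s_{n,\ell}$.

The case $s=0$ has two further consequences. For local $F$,
\begin{equation}\label{eps}
\varepsilon_N:=\sup_{N'\ge N,\ \ell}|\eta_{N',\ell}(F)-\pi_0(F)|\longrightarrow0 .
\end{equation}
Also, by the product form of $J^0$,
\begin{equation}\label{down}
\text{under $\pi_0$ or $\eta_{N',\ell}$ with $N'>N$, the law of $\bm x|_N$ given $(\bm x(n))_{n>N}$ is $\eta_{N,\tau_N(\bm x)}$.}
\end{equation}

\medskip\noindent\emph{Proof of (ii), and uniqueness.} Fix $i$, a local $F$ depending on $\bm x|_n$, and $N\ge n$. Let $\mathcal H$ be generated by the ancestral forest at levels $\ge N$ and by $\bm D_1|_N,\dots,\bm D_i|_N$. Then $\bm D_1,\dots,\bm D_i$ are $\mathcal H$-measurable. By Lemma~\ref{blocks}, $\E[F(\bm D_{i+1})\mid\mathcal H]$ is given by \eqref{rule} on $\{A_i\le N\}$. On $\{A_i>N\}$ it equals $\eta_{N,X}(F)$, where $X$ is the type of the next block.

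If (U) holds, then on $\{A_i>N\}$ both $\eta_{N,X}(F)$ and $\mathcal PF(\bm D_i)$ are within $\varepsilon_N$ of $\pi_0(F)$. Hence
\[
\big|\E[F(\bm D_{i+1})\mid\bm D_1,\dots,\bm D_i]-\mathcal PF(\bm D_i)\big|\le2\varepsilon_N\to0.
\]
So $(\bm D_i)$ is the chain with initial law $\pi_0$ and kernel $\mathcal P$, whichever eternal population we took.

If (U) fails, some type is not mortal, and so $\inf_{N,\ell}p_{N,\ell}>0$. A nonsingular positive regular process visits each nonzero population vector finitely often almost surely \cite[Ch.~II, \S6]{Har63}. Thus $\P_\ell(1\le Z_N\le i)\to0$. On $\{A_i>N\}$ the first $N$-block has size at most $i$, so $\P(A_i>N)\to0$. Letting $N\to\infty$ again gives the Markov property. \hfill$\Box$

\subsubsection*{Proof of Corollary~\ref{finite}}

On $\{H_i=h\}$ no word above level $h$ has changed, so $\bm D_i(n)=\bm D_1(n)$ for $n>h$. This event, and on it the history $\widehat{\bm D}_1,\dots,\widehat{\bm D}_i$, are determined by $\bm D_1|_h$, $\tau_h(\bm D_1)$ and the independent samples used in \eqref{rule}. By \eqref{down}, given this history, $(\bm D_i(n))_{n>h}$ has its law under $\pi_0(\,\cdot\mid\tau_h)$. So the conditional law of $\bm D_i$ depends only on $\widehat{\bm D}_i$. The same is then true of $\widehat{\bm D}_{i+1}$, which is a function of $H_i$, $\bm D_i$ and $\bm D_{i+1}$.

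Finally, $A_i$ is the first level at which $\widehat{\bm D}_i$ has a word of length at least two, or $H_{i+1}$ if there is none. The ancestral types of $i+1$ up to that level are contained in $\widehat{\bm D}_{i+1}$. \hfill$\Box$

\subsection{Proof of results on equilibrium and renewal}

The block structure persists for any initial law.

\begin{lem}\label{anystart}
Run $\mathcal P$ from any initial law and fix $N$. There are infinitely many $i$ with $A_i>N$, say $T_0<T_1<\cdots$. Put $Y_j=(\bm D_{T_j}(n))_{n>N}$ and $X_j=\tau_N(\bm D_{T_j})$. Given $(\bm D_i)_{i\le T_0}$ and $(Y_j)_{j\ge1}$, the pieces $(\bm D_i|_N)_{T_{j-1}<i\le T_j}$, $j\ge1$, are independent. The $j$-th is distributed as the sequence of leaf states of $\T_{N,X_j}$.
\end{lem}

\noindent\emph{Proof.} While $A_i\le N$ the chain neither reads nor changes the words above level $N$. By Lemma~\ref{blocks}(b) it is exploring finitely many finite trees, so this phase ends. When $A_i>N$, a transition can be made in two stages, by \eqref{down}. First the words above level $N$ are updated, by a rule involving only those words. Then the first $N$ words are drawn from $\eta_{N,\ell}$, where $\ell$ is the new value of $\tau_N$. Thus $(Y_j)$ evolves independently of the randomness used inside the pieces, and Lemma~\ref{blocks}(b) identifies each piece. \hfill$\Box$

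\medskip
We call these pieces $N$-blocks as well.

\subsubsection*{Proof of Theorem~\ref{equil}}

Since $\bm Q^1_n=\bm M$ and $\bm v\bm M=\rho\bm v$, the formulae \eqref{pi} are consistent and define a probability law. By induction, $J^1(\ell,\bm w)$ is the $\P_\ell$-expected number of individuals of generation $n$ with state $\bm w$. Let $F$ depend on $\bm x|_n$, and write $F(y)$ for its value at the state of the $y$-th individual of the last generation. With $\phi(\ell)=\E_\ell\sum_{y\le Z_n}F(y)$ we get $\pi(F)=\rho^{-n}\bm v\cdot\phi$. By \eqref{PF},
\begin{equation}\label{ratio}
\frac{\E_\ell\sum_{y\le Z_N}F(y)}{\E_\ell Z_N}=\frac{(\bm M^{N-n}\phi)_\ell}{(\bm M^N\one)_\ell}\longrightarrow\pi(F)\qquad(N\to\infty).
\end{equation}
A surviving tree has exactly one last individual, which gives \eqref{piA}.

Fix $N$ and condition as in Lemma~\ref{anystart}. The blocks of each type are i.i.d.\ and have integrable sizes. Apply the strong law to each type separately. The total size of the first $j$ blocks, and the sum of $F$ over them, differ from their conditional means by $o(j)$, and the $j$-th block has size $o(j)$. Each block has size at least one. Therefore every limit point of $R^{-1}\sum_{i\le R}F(\bm D_i)$ lies between the least and the greatest of the $k$ ratios in \eqref{ratio}. Letting $N\to\infty$ proves almost sure convergence.

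This argument applies to any bounded function of an individual and its $n$-block. The indicator of being the last individual of type $\ell$ in an $n$-block, and the indicator of having type $\ell$, together give \eqref{piB}.

By \eqref{eps}, $\mathcal PF$ is within $\varepsilon_N$ of the local function $\ind\{A\le N\}\mathcal PF+\ind\{A>N\}\pi_0(F)$. So the Ces\`aro means of $\E\,\mathcal PF(\bm D_i)=\E F(\bm D_{i+1})$ converge both to $\pi(\mathcal PF)$ and to $\pi(F)$, and $\pi$ is stationary. Starting the chain from any stationary law and averaging shows that this law is $\pi$. In particular the stationary chain is ergodic. \hfill$\Box$

\subsubsection*{Proof of Theorem~\ref{renewal}}

Clearly (a) implies (b). Assume (b). By Theorem~\ref{equil}, $\P(A_i>n)\to\pi(A>n)>0$ for every $n$. Since $\P(A_i>n)=0$ unless $q_n$ divides $i$, we get $q=1$.

Suppose also that $d=0$. Then $p_{n,\ell}=1$ and $\rho=\bm v\cdot\bm M\one>1$, so we can choose $n$ with $\pi(A>n)=\rho^{-n}<1/k$. For each $N\ge n$, the first $N$-block has some type $\ell_N$ with probability at least $1/k$. It then ends at $i_N=L_N(\ell_N)$. Thus $\P(A_{i_N}>n)\ge1/k$ while $i_N\to\infty$, a contradiction. So (b) implies (c).

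It remains to prove the assertions made for $d\ge1$, which show that (c) implies (a).

\medskip\noindent\emph{Step 1: the phase.} Let $t=z-z'>0$, where $z,z'$ are possible values of $Z_{n'}$ under $\P_{\ell'}$. By \eqref{two}, if $N>n'+2r_0$ then, from any initial type, generation $N-n'$ can contain two individuals of type $\ell'$. Let one of them have descendants in generation $N$, and give the other $z$ or $z'$ such descendants. This shows that
\begin{equation}\label{diff}
\text{for large $N$ and every $\ell$, the tree $\T_{N,\ell}$ has two possible sizes differing by $t$.}
\end{equation}
Hence every $q_N$ divides $d$, and so does $q$. Choose $N_0\ge1$ with $q_{N_0}=q$.

Under $\P_\ell$ all possible values of $Z_n$ have the same residue $\lambda_n(\ell)$ modulo $q$, and $\lambda_n=0$ for $n\ge N_0$. Define
\[
\theta(\bm x)=\sum_{n=1}^{N_0}\ \sum_{j=2}^{\|\bm x(n)\|}\lambda_{n-1}(\bm x(n)_{[j]}).
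\]
For $N\ge N_0$ this is, modulo $q$, the number of individuals to the right of the current one in its $N$-block. Complete $N$-blocks have sizes divisible by $q$. So $\theta(\bm D_{i+1})=\theta(\bm D_i)-1$ from any initial state, and $\theta(\bm D_i)\equiv-i$ in an eternal population. By stationarity, $\theta$ is uniform under $\pi$.

Replacing $F$ by $F-\pi(F\mid\theta)$, we may assume that $\pi(F\mid\theta)=0$, that $|F|\le1$, and that $F$ depends on $\bm x|_n$ with $n\ge N_0$. We must show that $a_i:=\E_{\bm x}F(\bm D_i)\to0$.

\medskip\noindent\emph{Step 2: $a_{i+d}-a_i\to0$.} We use the Mineka coupling (see \cite{Lin92}). Take $t$ as in Step 1 and $N\ge n$ as in \eqref{diff}. Build two copies of the chain with the same $(\bm D_i)_{i\le T_0}$ and $(Y_j)$. By \eqref{diff} there is $\delta>0$ such that the two versions of the $j$-th block can be coupled as follows, independently over $j$. The second is larger by $t$ with probability $\delta$, it is smaller by $t$ with probability $\delta$, and otherwise the two are equal.

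The difference of the cumulated sizes is $t$ times a lazy simple random walk, so it reaches $t$ almost surely. From then on use identical blocks. The second copy then has $F(\bm D'_{i+t})=F(\bm D_i)$ for all large $i$, and so $a_{i+t}-a_i\to0$. The integers $t$ with this property form a group, which therefore contains $d$.

\medskip\noindent\emph{Step 3: twisted sums over a block.} For $\omega^d=1$ and $N\ge n$, let
\[
\Phi_N(\ell)=\E_\ell\sum_{y\le Z_N}\omega^{y-1}F(y).
\]
We claim that $\rho^{-N}\Phi_N\to0$. If $\omega^q=1$, then $\omega^{y}=\omega^{-\theta(y)}$. The claim follows from \eqref{ratio}, because $\pi(\omega^{-\theta}F)=0$.

Now let $\omega^q\ne1$. Since $\omega^d=1$, the variable $\omega^{Z_N}$ equals a constant $\chi_N(\ell)$ under $\P_\ell$. If $V$ is the word of types in generation $r$, then
\begin{equation}\label{twist}
\Phi_{N+r}(\ell)=\E_\ell\sum_{j\le\|V\|}\chi_N(V_{[1]})\cdots\chi_N(V_{[j-1]})\,\Phi_N(V_{[j]}).
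\end{equation}
The vectors $\bm b_N=\rho^{-N}|\Phi_N|$ are bounded and satisfy $\bm b_{N+r}\le\rho^{-r}\bm M^r\bm b_N$. So $\bm v\cdot\bm b_N$ decreases to some $\beta\ge0$. Letting $N$ and then $r$ tend to infinity, \eqref{PF} gives $\limsup\bm b_N\le\beta\bm u$ in each coordinate. As $\bm v>0$ and $\bm v\cdot\bm b_N\to\bm v\cdot(\beta\bm u)$, it follows that $\bm b_N\to\beta\bm u$.

Suppose $\beta>0$, and put $h_N=\Phi_N/|\Phi_N|$ for large $N$. By \eqref{twist},
\[
(\bm M^r\bm b_N-\rho^r\bm b_{N+r})(\ell)=\E_\ell\sum_j\bm b_N(V_{[j]})\Big(1-\mathrm{Re}\Big[\overline{h_{N+r}(\ell)}\,h_N(V_{[j]})\prod_{j'<j}\chi_N(V_{[j']})\Big]\Big).
\]
The left side tends to zero and every term on the right is nonnegative. So for each possible $V$ and each $j\le\|V\|$,
\begin{equation}\label{align}
h_{N+r}(\ell)-h_N(V_{[j]})\prod_{j'<j}\chi_N(V_{[j']})\longrightarrow0 .
\end{equation}
A mortal type $c$ has $\chi_N(c)=1$ for large $N$. Taking $r=1$ in \eqref{align} thus gives $h_{N+1}(\ell)-h_N(\ell')\to0$ whenever $\ell\to\ell'$. By (U), $h_N(\ell)-h_N(\ell')\to0$ for all $\ell,\ell'$.

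By \eqref{two}, every type $c$ occurs in some possible $V$ at a position $j<\|V\|$. Comparing \eqref{align} at $j$ and $j+1$ gives $\chi_N(c)\to1$. These numbers are $d$-th roots of unity, so $\chi_N(c)=1$ for all $c$ when $N$ is large. Then $\omega^{q_N}=1$, contrary to $\omega^q\neq1$. Hence $\beta=0$ and the claim is proved.

\medskip\noindent\emph{Step 4: twisted sums over a window.} Fix $N\ge n$ and $\omega^d=1$. Let $\Lambda=\{i,\dots,i+R-1\}$, and let $\Lambda'$ be the union of those blocks of Lemma~\ref{anystart} that start in $\Lambda$. Put
\[
G(y)=\max_\ell\P_\ell(Z_N>y\mid Z_N>0),\qquad \kappa_N=\max_\ell|\Phi_N(\ell)|/\E_\ell Z_N .
\]
The function $G$ is summable, and $\kappa_N\to0$ by Step 3.

Under the conditioning of Lemma~\ref{anystart}, each block is independent of its starting point. So a block starts at a given point and has size greater than $y$ with probability at most $G(y)$. Counting the overhang at both ends of $\Lambda$ gives
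\[
\E\,\#(\Lambda\triangle\Lambda')\le R\,\P(T_0\ge i)+2\sum_{t=1}^R\sum_{y\ge t}G(y).
\]
The double sum is $o(R)$ and does not depend on $i$. The same independence, applied block by block, gives
\[
\Big|\E\sum_{z\in\Lambda'}\omega^{z-i}F(\bm D_z)\Big|\le\kappa_N\,\E\,\#\Lambda' .
\]
Letting $i$, then $R$, then $N$ tend to infinity, we obtain
\begin{equation}\label{window}
\lim_{R\to\infty}\limsup_{i\to\infty}\Big|\frac1R\sum_{t=0}^{R-1}\omega^ta_{i+t}\Big|=0 .
\end{equation}
By Step 2, for fixed $m$ and $i\to\infty$,
\[
a_i=\frac1m\sum_{j=0}^{m-1}a_{i+jd}+o(1)=\sum_{\omega^d=1}\frac1{md}\sum_{t=0}^{md-1}\omega^ta_{i+t}+o(1).
\]
Letting $m\to\infty$ and using \eqref{window} gives $a_i\to0$. \hfill$\Box$

\subsection{Proof of results for deterministic generation sizes}

Here $d=0$. No individual is childless, $\rho>1$, and $L_N(\ell)\sim\rho^Nu_\ell$. The first lemma is a classical argument; compare \cite{Host86}.

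\begin{lem}\label{host}
Let $\bm M_0$ be the integer matrix whose row $\ell$ counts the letters of one possible value of $W_\ell$. Let $e^{2\pi\mathrm i\alpha}\in\Gamma$, and let $\bm\epsilon_n$ be the difference between $\alpha L_n$ and a nearest integer vector. Then $\bm\epsilon_{n+1}=\bm M_0\bm\epsilon_n$ for large $n$, and $\bm\epsilon_n\to0$ geometrically.
\end{lem}

\noindent\emph{Proof.} Since $L_{n+1}=\bm M_0L_n$, the vector $\bm\epsilon_{n+1}-\bm M_0\bm\epsilon_n$ has integer entries. It tends to zero, so it is eventually zero. An orbit of a matrix that tends to zero does so geometrically. \hfill$\Box$

\subsubsection*{Proof of Theorem~\ref{rigid}}

\emph{Necessity of (d).} Let $\omega\in\Gamma\setminus\{1\}$. Both $\pi$ and the laws of the $\bm D_i$ are carried by states whose words have length at most $\max L_1$. On these states the product
\[
\Theta(\bm x)=\prod_{n\ge1}\ \prod_{j=2}^{\|\bm x(n)\|}\omega^{L_{n-1}(\bm x(n)_{[j]})}
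\]
converges uniformly, by Lemma~\ref{host}. The exponent in its $N$-th partial product is the number of individuals to the right of the current one in its $N$-block. Since $\pi(A=\infty)=0$, the stationary chain satisfies $\Theta(\bm D_{i+1})=\omega^{-1}\Theta(\bm D_i)$, and (c) fails.

In an eternal population, $i$ lies in the first $N$-block when $N$ is large. The exponent is then $L_N(\tau_N(\bm D_i))-i$, so $\Theta(\bm D_i)=\omega^{-i}$. Choose $N$ so that $|\Theta-1|<|\omega-1|/2$ on $\{A>N\}$. Of any two consecutive integers $i$, at least one has $|\omega^{-i}-1|\ge|\omega-1|/2$, and hence $\P(A_i>N)=0$. But (b) and Theorem~\ref{equil} would give $\P(A_i>N)\to\rho^{-N}$ along a set of density one. So (b) fails, and with it (a).

\medskip\noindent\emph{Sufficiency of (d).} Let $F$ be real and local, depending on $\bm x|_n$, with $\pi(F)=0$. For $N\ge n$ define the vector
\[
g_N^\ell=(\E_\ell F(y))_{1\le y\le L_N(\ell)}.
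\]
For a word $w$, let $g_N^w$ be the concatenation of $g_N^{w_{[1]}},g_N^{w_{[2]}},\dots$ With $|\cdot|$ the Euclidean norm, put
\[
e_N=\rho^{-N}\sum_\ell v_\ell\,|g^\ell_N|^2.
\]
The main task is to show that $e_N\to0$.

\medskip\noindent\emph{Step 1: approximate commutation.} Consider sequences $\alpha=(\alpha_N)$ of vectors whose lengths are bounded above and below by multiples of $\rho^N$. For two such sequences with equal lengths, write $\alpha\approx\alpha'$ if $\sum_N\rho^{-N}|\alpha_N-\alpha'_N|^2<\infty$. This equivalence relation is preserved by concatenation and by shifting $N$. Say that $\alpha$ and $\beta$ \emph{commute} if $\alpha\beta\approx\beta\alpha$.

Commutation is transitive. Indeed, suppose $\alpha$ and $\gamma$ commute with $\beta$, and fix $m$ so that $\beta^m$ is always at least as long as $\alpha\gamma$. Then $\alpha\gamma\beta^m\approx\beta^m\alpha\gamma$ and $\gamma\alpha\beta^m\approx\beta^m\gamma\alpha$. So $\alpha\gamma$ and $\gamma\alpha$ are both equivalent to the same initial segment of $\beta^m$.

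We have $g^\ell_{N+1}=\E\,g_N^{W_\ell}$. Together with $\bm v\bm M=\rho\bm v$, this gives
\[
e_N-e_{N+1}=\rho^{-N-1}\sum_\ell v_\ell\,\E\,|g_N^{W_\ell}-g^\ell_{N+1}|^2 .
\]
The left side is summable, so $(g^\ell_{N+1})\approx(g_N^w)$ for every possible value $w$ of $W_\ell$.

If $\ell'$ is a possible child of $\ell$, then words of the form $\ell'w$ and $w\ell'$, with the same $w$, are both possible. Hence
\[
(g^\ell_{N+1}g_N^{\ell'})\approx(g_N^{\ell'w\ell'})\approx(g_N^{\ell'}g^\ell_{N+1}).
\]
By transitivity and $\bm M^{r_0}>0$, the sequence $(g^\ell_{N+r_0})$ commutes with every $(g_N^c)$. So the sequences $(g^c_N)$, $c\in S$, all commute with one another. For every $m$ we conclude that
\begin{equation}\label{comm}
\sum_N\rho^{-N}\Delta_N<\infty,\qquad\text{where }\Delta_N=\max_{c\in S,\ w\in S^m}|g_N^{cw}-g_N^{wc}|^2 .
\end{equation}
Fix $m$ such that $(m-1)\min L_N\ge\max L_N$ for all $N$.

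\medskip\noindent\emph{Step 2: a spectral argument.} Let $(\bm D_i)_{i\in\mathbb Z}$ be the stationary chain, and let $\mathcal U$ be the unitary shift on its $L^2$ space. Let $\mathcal G_N$ be generated by the variables $(\bm D_i(n'))_{n'>N}$ and $\ind\{A_i>N\}$, $i\in\mathbb Z$. These $\sigma$-fields are shift-invariant and decrease with $N$.

Apply Lemma~\ref{anystart} from a time far to the left, conditionally on the past of that time. Block sizes are now determined by block types, so the conditioning includes $\mathcal G_N$. It follows that, given $\mathcal G_N$, the $N$-blocks are independent with laws $\T_{N,\cdot}$.

Put $\psi_N=\E[F(\bm D_0)\mid\mathcal G_N]$. The sequence $(\mathcal U^i\psi_N)_{i\in\mathbb Z}$ is the concatenation of the vectors $g_N^X$, as $X$ runs through the successive block types. By \eqref{pi}, each pair (type $\ell$, position in the block) has probability $\rho^{-N}v_\ell$. Hence $\|\psi_N\|_2^2=e_N$. By reverse martingale convergence, $\psi_N\to\psi=\E[F(\bm D_0)\mid\bigcap_N\mathcal G_N]$ in $L^2$.

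Fix $c\in S$ and write $L=L_N(c)$. Take any block, and let $w$ list its type and those of the next $m-1$ blocks. For $y\le L_N(w_{[1]})$, the choice of $m$ gives
\[
g_N^{cw}(y+L)=g_N^w(y),\qquad g_N^{wc}(y+L)=g_N^w(y+L).
\]
So the sum of $|\mathcal U^{i+L}\psi_N-\mathcal U^i\psi_N|^2$ over the indices $i$ of the block is at most $\Delta_N$. An interval of length $R$ meets at most $2+R/\min L_N$ blocks. Take expectations, divide by $R$, and let $R\to\infty$. Since conditioning on $\bigcap_N\mathcal G_N$ is a contraction commuting with $\mathcal U$, we get
\[
\|\mathcal U^{L_N(c)}\psi-\psi\|_2^2\le\|\mathcal U^{L_N(c)}\psi_N-\psi_N\|_2^2\le\Delta_N/\min L_N .
\]
If $\sigma$ is the spectral measure of $\psi$, then \eqref{comm} yields
\[
\int\sum_N|\omega^{L_N(c)}-1|^2\,\sigma(d\omega)<\infty\qquad\text{for every }c .
\]
Thus $\sigma$ is carried by $\Gamma=\{1\}$, and $\mathcal U\psi=\psi$. By ergodicity $\psi=\pi(F)=0$, and so $e_N\to0$.

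\medskip\noindent\emph{Step 3: conclusion.} Let $F'$ be local, and take $N$ so large that $F'$ depends only on $\bm x|_N$. For $t\ge\max L_N$, the indices $0$ and $t$ lie in different $N$-blocks. Therefore
\[
|\E F'(\bm D_0)F(\bm D_t)|=|\E F'(\bm D_0)\,\mathcal U^t\psi_N|\le\|F'\|_\infty\sqrt{e_N}.
\]
Local functions are dense in $L^2(\pi)$, and with the Markov property this proves (c).

In an eternal population, Lemma~\ref{blocks}(a) and Jensen's inequality give
\[
\limsup_{R\to\infty}\frac1R\sum_{i\le R}|\E F(\bm D_i)|^2\le\max_\ell\frac{|g_N^\ell|^2}{L_N(\ell)} .
\]
The right side is $O(e_N)$, so the left side is zero. Enumerate the cylinder sets $\{\bm x|_n=\bm w\}$ as $C_1,C_2,\dots$ The nonnegative sequence $\sum_j2^{-j}|\P(\bm D_i\in C_j)-\pi(C_j)|$ then has Ces\`aro limit zero. It therefore tends to zero along a set of density one. This proves (a), which implies (b). \hfill$\Box$

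\end{document}
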